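\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\gr}{gr}

\title[Site percolation and excluded topological minors]{On the site percolation threshold of graphs excluding a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that on every graph with no subdivision of $K_h$, connection probabilities in site percolation with parameter $p\le c_h2^{-q}$ are bounded by a multiple of the vertex $q$-modulus. No assumption is made on degrees, symmetry or embeddability. This extends Peled's uniform lower bound on the critical probability from planar circle packings to every proper class of graphs closed under topological minors. The following conclusions are drawn: (i) In each such class, recurrent graphs and Benjamini--Schramm limits have critical probability at least $ch^{-4}$. (ii) The infimum of the critical probabilities of planar graphs of volume growth $r^d$ is $2^{-d}$, up to absolute constant factors. (iii) The rate of exponential decay for planar packings at small $p$ depends polynomially on the aspect ratio, which answers a question of Peled in this range. We also construct plane triangulations of polynomial growth with arbitrarily small critical probability, disproving a conjecture of Benjamini.
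\end{abstract}

\maketitle

\section{Introduction}

In \emph{site percolation} with parameter $p$ on a graph $G$, every vertex is \emph{open} with probability $p$ and \emph{closed} otherwise, independently of the others. The connected components of open vertices are called \emph{clusters}, and the \emph{critical probability} $p_c(G)$ is the infimum of those $p$ for which an infinite cluster exists with positive probability.

A graph of maximal degree $\Delta$ has $p_c\ge 1/(\Delta-1)$. Peled~\cite{P20} asked which classes of graphs admit a better bound, and found one with no degree restriction at all. He proved that for an absolute constant $p>0$, percolation on a circle packing never reaches infinity. It follows that $p_c\ge p$ for recurrent plane triangulations and for Benjamini--Schramm limits of finite planar graphs. Glazman, Harel and Zelesko~\cite{GHZ25} later obtained the optimal bound $p_c\ge 1/2$ for invariantly amenable unimodular planar graphs. Both proofs depend on an embedding, the first through Euclidean area and the second through planar topology. For planar graphs that are transient and have no symmetry, Benjamini~\cite[Section 2.1]{B18} conjectured that polynomial volume growth of a plane triangulation is enough to force $p_c\ge1/2$.

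This paper shows that Peled's phenomenon has a combinatorial cause, which planar graphs share with graphs of bounded degree: they contain no subdivision of a large complete graph. Under this assumption alone we bound connection probabilities by the vertex modulus of any exponent $q$, once $p$ is at most a constant multiple of $2^{-q}$ (Theorem~\ref{thm:main}). The exponent $q=2$ recovers the circle packing theorem, with $p=1/189$, and extends its conclusion for recurrent graphs to all proper classes closed under minors or topological minors. Larger exponents reach transient graphs. They show that polynomial growth does force a lower bound on $p_c$. The correct bound, however, is of order $2^{-d}$ for growth $r^d$, and Benjamini's conjecture is false (Theorems~\ref{thm:sharp} and~\ref{thm:counter}).

The proof rests on a substitute for the ordering of disks by size (Proposition~\ref{prop:order}). The vertices can be ordered so that each of them reaches, through smaller open vertices, only a bounded number of larger ones in expectation. The method does not give the value $1/2$ that is conjectured in~\cite{P20} for circle packings; see Section~\ref{sec:discussion}.

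\section{Results}

\subsection{Connection probabilities and modulus}
All graphs are simple and countable. A finite graph $H$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of $H$, that is, a copy of $H$ whose edges are replaced by internally disjoint paths. Set
\[
\nabla(G):=\sup\Big\{\frac{|E(H)|}{|V(H)|}\colon H\text{ is a topological minor of }G\Big\}.
\]
Planar graphs have $\nabla\le3$ and graphs of maximal degree $\Delta$ have $\nabla\le\Delta/2$. There is an absolute constant $C$ such that $\nabla(G)\le Ch^2$ if $G$ contains no subdivision of $K_h$~\cite{BT98,KS96}, and $\nabla(G)\le Ch\sqrt{\log h}$ if $G$ has no $K_h$ minor~\cite{K84,T84}.

Let $A$ and $B$ be sets of vertices. Write $A\leftrightarrow B$ for the event that some finite path from $A$ to $B$ has all of its vertices open. A weight $\rho\colon V(G)\to[0,\infty)$ is \emph{admissible} if its sum over the vertices of each path from $A$ to $B$, endpoints included, is at least one. For $q\ge1$, the \emph{vertex $q$-modulus} is
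\[
\Mod_q(A,B):=\inf\Big\{\sum_v\rho(v)^q\colon\rho\text{ is admissible}\Big\}.
\]
Thus $1/\Mod_2$ is the vertex extremal length used by He and Schramm~\cite{HS95}. Throughout, $D\ge1$ is a real number and
\[
p_0(D):=\frac1{21D^2},\qquad p(D,q):=\min\Big\{p_0(D),\frac{2^{-q}}{7D}\Big\}.
\]
The following is the main result.

\begin{thm}\label{thm:main}
Let $\nabla(G)\le D$, let $q\ge1$ and let $p\le p(D,q)$. For all $A,B\subseteq V(G)$,
\[
\P_p(A\leftrightarrow B)\le(q+1)^{q-1}\Mod_q(A,B).
\]
\end{thm}

The graph need not be locally finite. For planar graphs the condition on $p$ reads $p\le\min\{1/189,\,2^{-q}/21\}$.

Among classes of finite graphs closed under topological minors, the theorem is as general as it can be. Such a class either omits some $K_h$, so that $\nabla$ is bounded on it, or contains all finite graphs. In the second case no $p>0$ works for $q=2$. Indeed, replace each vertex of $\Z^2$ by $m$ copies and join all copies of adjacent vertices. The $2$-modulus from a vertex to distance $r$ still tends to zero, while $p_c$ is of order $1/m$.

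\subsection{Recurrence and volume growth}
Let $G$ be infinite, connected and locally finite, and let $B(x,r)$ denote its balls. Its \emph{growth exponent}
\[
\gr(G):=\liminf_{r\to\infty}\frac{\log|B(x,r)|}{\log r}
\]
does not depend on $x$.

\begin{cor}\label{cor:growth}
Suppose that $\nabla(G)\le D$.
\begin{enumerate}
\item If $G$ is recurrent then $p_c(G)\ge p(D,2)$.
\item If $\gr(G)\le d$ then $p_c(G)\ge p(D,d)$.
\end{enumerate}
\end{cor}

The factor $2^{-d}$ here, and therefore the factor $2^{-q}$ in Theorem~\ref{thm:main}, is optimal already for planar graphs.

\begin{thm}\label{thm:sharp}
For every $d\ge4$,
\[
\tfrac1{21}\,2^{-d}\le\inf\{p_c(G)\colon G\text{ is planar and }\gr(G)\le d\}\le10\cdot2^{-d}.
\]
\end{thm}

The graphs which give the upper bound have unbounded degrees and are not triangulations. A more careful construction removes both defects. By a \emph{plane triangulation} we mean the graph of a locally finite simplicial triangulation of $\R^2$.

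\begin{thm}\label{thm:counter}
For every $0<p<1$ there are a plane triangulation $G$ and a constant $C$ such that $p_c(G)\le p$ and
\[
|B(x,r)|\le Cr^{58+24\log_2(1/p)}\qquad\text{for all $x\in V(G)$ and $r\ge1$}.
\]
In particular, $G$ has bounded degree.
\end{thm}

This disproves Benjamini's conjecture, even if polynomial growth is required uniformly in the center of the ball. By Corollary~\ref{cor:growth}, the order $\log(1/p)$ of the exponent cannot be improved.

\subsection{Isoperimetry}
On a triangulation, Theorem~\ref{thm:main} may be applied to the closed vertices to produce an infinite open cluster. Let $\partial A$ be the set of vertices outside $A$ which have a neighbor in $A$.

\begin{thm}\label{thm:iso}
Let $G$ be a plane triangulation, let $o$ be a vertex and let $c,\alpha\in(0,1]$. If $|\partial A|\ge c|A|^\alpha$ for every finite connected set $A\ni o$, then
\[
p_c(G)\le1-p(3,1/\alpha).
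\]
\end{thm}

Thus isoperimetric dimension greater than one implies $p_c<1$, with a bound depending on the dimension alone. Whether the implication holds for general graphs was asked by Benjamini and Schramm~\cite{BS96}. Kozma~\cite{K07} proved it for bond percolation on planar graphs of polynomial growth without accumulation points. For plane triangulations, under a weaker isoperimetric assumption, Georgakopoulos and Panagiotis~\cite{GP18} bounded the bond threshold by $1/2$ and the site threshold by $1-1/(\Delta-1)$. The new feature of Theorem~\ref{thm:iso} is that the degrees play no role.

\subsection{Benjamini--Schramm limits and long-range order}
A random rooted graph $(G,o)$, connected and locally finite, is the \emph{Benjamini--Schramm limit}~\cite{BS01} of finite, possibly random, graphs $G_n$ if for every $r$ the ball of radius $r$ around a uniform vertex of $G_n$ converges in law to the ball of radius $r$ around $o$.

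\begin{thm}\label{thm:limits}
Let $(G,o)$ be a Benjamini--Schramm limit of finite graphs with $\nabla\le D$. For $p\le p_0(D)$ there is almost surely no infinite cluster in $G$.
\end{thm}

With no assumption beyond $\nabla\le D$, infinite clusters may exist at arbitrarily small $p$, as they do on trees. Long-range order, however, is impossible.

\begin{thm}\label{thm:decay}
Let $G$ be locally finite with $\nabla(G)\le D$ and let $p\le p_0(D)$. For every vertex $u$ and every $\delta>0$, only finitely many vertices $v$ satisfy $\P_p(u\leftrightarrow v)\ge\delta$.
\end{thm}

\subsection{Packings}
We use the setting of~\cite[Section 2.4]{P20}, with distances in the $\ell_\infty$ norm. A \emph{packing} $\cS$ in $\R^m$ is a countable family of non-empty compact sets with disjoint interiors. Two sets are adjacent in the graph $G_\cS$ if they intersect. The packing is \emph{$\eps$-regular} if each $s\in\cS$ has a boundary of zero volume and satisfies $\vol(s)\ge\eps\diam(s)^m$. Let $E(s_0,r)$ be the event that an open path joins $s_0$ to a set at distance at least $r$ from $s_0$.

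\begin{thm}\label{thm:packings}
Let $m\ge2$ and $0<\eps\le1$. Let $\cS$ be an $\eps$-regular packing in $\R^m$ with $\nabla(G_\cS)\le D$, and let $s_0\in\cS$.
\begin{enumerate}
\item If the sets of $\cS$ are convex and $p\le p(D,m)$, then $\P_p(E(s_0,r))\to0$ as $r\to\infty$.
\item If all diameters are at most $L$, and $p\le p(D,q)$ for some $q>m$, then
\[
\P_p(E(s_0,r))\le\exp\Big(-c\,\eps^{1/(q-m)}\,\frac rL\Big)\qquad\text{for all }r>0,
\]
where $c>0$ depends only on $m$ and $q$.
\end{enumerate}
\end{thm}

Unlike in~\cite{P20}, the range of $p$ does not depend on $\eps$. Consider a packing of ellipses of aspect ratio at most $M$. Its graph is planar and one may take $\eps=\pi/(4M)$. For every $p\le1/189$ there is therefore no open path to infinity, and when the diameters are at most one the rate of exponential decay is at least
\[
c(p)\,M^{-1/(q-2)},\qquad q=\log_2\frac1{21p}.
\]
The same rate holds for rectangles, or any other shapes with $\eps$ of order $1/M$, as long as the graph is planar. A construction of Harel with rectangles, reported in~\cite{P20}, shows that a power of $M$ must be lost, and Peled asked whether the loss is never worse than a power. The answer is thus positive for $p\le1/189$.

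\subsection{Origins of the method}
Splitting a path at a large vertex and applying the van den Berg--Kesten (BK) inequality~\cite{BK85} is the basic step of~\cite{P20}. Our ordering is a percolation analogue of the orderings that define the generalized coloring numbers of Kierstead and Yang~\cite{KY03}. The idea of sampling paths from a flow of small $\ell^2$ congestion to produce a forbidden minor is taken from Biswal, Lee and Rao~\cite{BLR10}. The examples start from the well-known diamond hierarchical lattice; see~\cite{HK10} for percolation on it. The modulus estimates in Sections~\ref{sec:iso} and~\ref{sec:packings} are variants of arguments in~\cite{HS95}.

\section{Ordering the vertices}\label{sec:order}
In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:growth}. The graph $G=(V,E)$ is finite until further notice.

\subsection{Eliminating vertices}
For $T\subseteq V$ and distinct $u,v\notin T$, let $\lambda_T(u,v)$ be the probability that there is a path from $u$ to $v$ whose interior vertices are all open and lie in $T$. The states of $u$ and $v$ are ignored, so $\lambda_T(u,v)=1$ if they are adjacent. A simple path through a vertex $x$ splits at $x$ into two paths with disjoint interiors. Hence the BK inequality gives, for distinct $u,v,x\notin T$,
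\begin{equation}\label{eq:BK}
0\le\lambda_{T\cup\{x\}}(u,v)-\lambda_T(u,v)\le p\,\lambda_T(u,x)\,\lambda_T(x,v).
\end{equation}

Given distinct vertices $x_1,\dots,x_n$, write $T_i:=\{x_1,\dots,x_i\}$. We say that the sequence has \emph{reach at most $k$} if
\[
\sum_{v\notin T_i}\lambda_{T_{i-1}}(x_i,v)\le k\qquad\text{for }1\le i\le n.
\]
For a walk $\gamma$ and a weight $\rho\ge0$, let $\rho(\gamma)$ be the sum of $\rho$ over the \emph{interior} vertices of $\gamma$, counted with multiplicity. A walk is identified with its reversal.

\begin{lemma}\label{lem:energy}
Let $x_1,\dots,x_n$ have reach at most $k$ and put $T:=T_n$. Let $q\ge1$ and assume that
\begin{equation}\label{eq:condition}
pk\,(2+2/q)^{q-1}\le1.
\end{equation}
Then for each pair of distinct $u,v\notin T$ there is a finitely supported measure $\mu_{uv}$, of total mass $\lambda_T(u,v)$, on the walks from $u$ to $v$ with interior in $T$, such that for every weight $\rho\ge0$,
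\begin{equation}\label{eq:energy}
\sum_{\{u,v\}}\int\rho(\gamma)^q\,d\mu_{uv}(\gamma)\le\tfrac12(q+1)^{q-1}pk^2\sum_{x\in T}\rho(x)^q.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, let $\mu_{uv}$ be the unit mass on the edge $uv$ if this edge exists, and zero otherwise. Both sides of~\eqref{eq:energy} then vanish.

Suppose the measures are given for $T_{n-1}$, and put $x:=x_n$. For $u,v\notin T_n$ define
\[
\mu'_{uv}:=\mu_{uv}+\beta_{uv}\,\mu_{ux}*\mu_{xv}.
\]
Here $\mu_{ux}*\mu_{xv}$ is the image of the product measure under concatenation of walks, and $\beta_{uv}\in[0,p]$ is chosen so that the total mass is $\lambda_{T_n}(u,v)$. Such a choice exists by~\eqref{eq:BK}, and it does not involve $\rho$.

Consider the change in the left-hand side of~\eqref{eq:energy}. The pairs containing $x$ disappear, which removes
\[
e_x:=\sum_{u\notin T_n}\int\rho(\gamma)^q\,d\mu_{ux}(\gamma).
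\]
To estimate the new terms, apply Jensen's inequality with the weights $\frac q{2q+2},\frac q{2q+2},\frac1{q+1}$. For $a,a',t\ge0$ it gives
\[
(a+a'+t)^q\le(2+2/q)^{q-1}\big(a^q+(a')^q\big)+(q+1)^{q-1}t^q.
\]
The measures $\mu_{ux}$ have combined mass at most $k$. The new terms therefore add at most
\begin{multline*}
\frac p2\sum_{u,v\notin T_n}\iint\big(\rho(\gamma)+\rho(\gamma')+\rho(x)\big)^q\,d\mu_{ux}(\gamma)\,d\mu_{xv}(\gamma')\\
\le pk(2+2/q)^{q-1}e_x+\tfrac12(q+1)^{q-1}pk^2\rho(x)^q.
\end{multline*}
By~\eqref{eq:condition}, the first term on the right is at most the amount $e_x$ that was removed. This completes the induction.
\end{proof}

\subsection{Finding the next vertex}
The hypothesis on topological minors is used only in the following proposition.

\begin{prop}\label{prop:order}
If $\nabla(G)\le D$ and $p\le p_0(D)$, then $V$ has an enumeration of reach at most $3D$.
\end{prop}

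\begin{proof}
Put $k:=3D$. Let $x_1,\dots,x_n$ be a possibly empty sequence of reach at most $k$, let $T:=T_n$ and suppose that $S:=V\setminus T$ is non-empty. We show that the sequence can be extended. Set
\[
\Lambda:=\sum_{\{u,v\}\subseteq S}\lambda_T(u,v).
\]
The average over $x\in S$ of $\sum_{v\in S\setminus\{x\}}\lambda_T(x,v)$ is $2\Lambda/|S|$, so it suffices to prove that
\begin{equation}\label{eq:goal}
2\Lambda\le3D|S|.
\end{equation}

Since $3pk\le1$, Lemma~\ref{lem:energy} applies with $q=2$. For $x\in T$ define the congestion
\[
w(x):=\sum_{\{u,v\}\subseteq S}\int(\text{number of visits of $\gamma$ to $x$})\,d\mu_{uv}(\gamma).
\]
The Cauchy--Schwarz inequality and~\eqref{eq:energy} with $\rho=w$ yield
\[
\sum_{x\in T}w(x)^2=\sum_{\{u,v\}}\int w(\gamma)\,d\mu_{uv}(\gamma)\le\Lambda^{1/2}\Big(\tfrac32pk^2\sum_{x\in T}w(x)^2\Big)^{1/2}.
\]
As $pk^2\le3/7$, it follows that
\begin{equation}\label{eq:congestion}
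\sum_{x\in T}w(x)^2\le\tfrac32pk^2\Lambda\le\tfrac23\Lambda.
\end{equation}

Each $\mu_{uv}$ has mass at most one. Independently for every pair $\{u,v\}\subseteq S$, select the walk $\gamma$ with probability $\mu_{uv}(\gamma)$, and select no walk with the remaining probability. The expected number of selected walks is $\Lambda$. By independence and~\eqref{eq:congestion}, the expected number of unordered pairs of selected walks with a common interior vertex is at most $\frac12\sum_xw(x)^2\le\Lambda/3$. Discard one walk from each such pair. For some outcome at least $2\Lambda/3$ walks remain.

The remaining walks join distinct pairs of vertices of $S$, and their interiors are disjoint subsets of $T$. After erasing loops they form a subdivision of a simple graph with vertex set $S$ and at least $2\Lambda/3$ edges. Hence $2\Lambda/3\le D|S|$, which is~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
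It suffices to treat finite graphs. Indeed, the event $A\leftrightarrow B$ is the increasing union of the corresponding events in finite induced subgraphs, and passing to a subgraph increases neither $\nabla$ nor the modulus.

Enumerate $V$ as in Proposition~\ref{prop:order}. Add two vertices $a$ and $b$, joining $a$ to all of $A$ and $b$ to all of $B$. We regard the enumeration of $V$ as a sequence in the enlarged graph. The new vertices lie in no $T_i$, so the numbers $\lambda_{T_i}(u,v)$ with $u,v\in V$ are unchanged. The sequence thus has reach at most $3D+2\le5D$. Condition~\eqref{eq:condition} holds with $k=5D$, because
\[
5Dp\,(2+2/q)^{q-1}\le5Dp\cdot e\,2^{q-1}\le\frac{5e}{14}<1.
\]
Apply Lemma~\ref{lem:energy} with $T=V$. The only remaining pair is $\{a,b\}$, and $\mu_{ab}$ has mass $\P_p(A\leftrightarrow B)$. The interior of each walk in its support contains a path from $A$ to $B$. Hence every admissible $\rho$ satisfies
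\[
\P_p(A\leftrightarrow B)\le\int\rho(\gamma)^q\,d\mu_{ab}(\gamma)\le\tfrac{25}{42}(q+1)^{q-1}\sum_{v\in V}\rho(v)^q,
\]
and the theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor:growth}}
Fix a vertex $o$ and let $S_r$ be the sphere of radius $r$ around it. If $\inf_r\Mod_q(\{o\},S_r)=0$, then Theorem~\ref{thm:main} shows that the cluster of $o$ is almost surely finite for $p\le p(D,q)$.

If $G$ is recurrent, there are finitely supported functions $f$ with $f(o)=1$ and arbitrarily small Dirichlet energy. The weight $\rho(v):=(\sum_{u\sim v}(f(u)-f(v))^2)^{1/2}$ is admissible for large $r$, and $\sum_v\rho(v)^2$ is twice the energy of $f$. This proves the first part.

If $\gr(G)\le d<q$, use the weight which equals $1/r$ on $B(o,r)$ and vanishes elsewhere. It gives $\Mod_q(\{o\},S_r)\le|B(o,r)|/r^q$, which tends to zero along a subsequence. Letting $q$ decrease to $d$ proves the second part.\qed

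\section{The largest vertex of a cluster}
In this section we prove Theorems~\ref{thm:limits} and~\ref{thm:decay}. Fix $p\le p_0(D)$.

\subsection{Good orders}
Let $<$ be a linear order on the vertices of a countable graph. For $u<v$, let $\lambda(u,v)$ be the probability that $u$ and $v$ are joined by a path whose interior vertices are open and smaller than $u$. Call the order \emph{good} if $\sum_{v>u}\lambda(u,v)\le3D$ for every $u$. By monotone convergence, an order is good if and only if its restriction to every finite induced subgraph is good.

Proposition~\ref{prop:order} says that finite graphs with $\nabla\le D$ have good orders. The same follows for countable graphs: exhaust the graph by finite induced subgraphs, and pass to a subsequence along which the relative order of every pair of vertices stabilizes.

Given a good order, define the matrices
\[
N(u,v):=p\,\lambda(u,v)\mathbf 1_{u<v},\qquad U:=\sum_{j\ge0}N^j.
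\]
The row sums of $N$ are at most $3Dp\le1/7$, so those of $U$ are at most $7/6$.

Call $x$ a \emph{peak} of $u$ if $x$ is the largest vertex of some open path from $u$ to $x$; the path may consist of one vertex. Let $u=y_0<\dots<y_j=x$ be the successive records along such a simple path. The vertices between $y_i$ and $y_{i+1}$ are smaller than $y_i$. Summing over the records and using the BK inequality, we get
\begin{equation}\label{eq:peak}
\P_p(x\text{ is a peak of }u)\le p\,U(u,x).
\end{equation}
Similarly, splitting a simple path at its largest vertex and taking records from both ends gives
\begin{equation}\label{eq:twopoint}
\P_p(u\leftrightarrow v)\le p\sum_xU(u,x)\,U(v,x).
\end{equation}

\begin{lemma}\label{lem:max}
In a good order, almost surely every cluster has a largest vertex.
\end{lemma}

\begin{proof}
By~\eqref{eq:peak}, almost surely every vertex has finitely many peaks. If $v$ is in the cluster of $u$, then the largest vertex of an open path from $u$ to $v$ is a peak of $u$, and it is at least $v$. The largest peak of $u$ is therefore the largest vertex of its cluster.
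\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}
Equip each $G_n$ with a good order, and then choose a uniform root $o_n$. A finite ball carries only finitely many orders. Hence, along a subsequence, the ordered balls around $o_n$ converge in law to those of $(G,o)$ equipped with a random order. Almost surely, every finite ordered induced subgraph of the limit occurs in some $G_n$, so the limiting order is good.

We use a mass transport. Fix $r$. Let every open vertex send unit mass to the largest vertex joined to it by an open path of length at most $r$, and let $m_r(x)$ be the mass received by $x$. In $G_n$ the total mass is at most $|V(G_n)|$. Double counting thus gives, for every $R$,
\[
\E\sum_{x\in B(o_n,R)}\frac{m_r(x)}{|B(x,R)|}\le1.
\]
The sum is non-negative and is determined by a ball of fixed radius around the root, so the same inequality holds in $(G,o)$. By Fatou's lemma, almost surely $\liminf_rm_r(x)<\infty$ for all vertices $x$ of $G$. But if $x$ is the largest vertex of an infinite cluster then $m_r(x)\to\infty$. Lemma~\ref{lem:max} now shows that there is no infinite cluster.\qed

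\subsection{Proof of Theorem~\ref{thm:decay}}
Fix a good order. For $y<x$, the event whose probability is $N(y,x)$, namely that $y$ is open and is joined to $x$ through open vertices smaller than $y$, implies that $y$ is a peak of a neighbor of $x$. By~\eqref{eq:peak} and local finiteness, every column of $N$ is therefore summable.

Let $c_0$ be the space of functions on $V(G)$ which vanish at infinity. We have shown that $N$ maps finitely supported functions into $c_0$. It has norm at most $1/7$ on $\ell^\infty$, and $c_0$ is the closure in $\ell^\infty$ of the finitely supported functions. Hence $N$ and $U$ map $c_0$ into itself. The function $g:=U(u,\cdot)$ is summable, so $Ug\in c_0$. By~\eqref{eq:twopoint}, $\P_p(u\leftrightarrow v)\le(Ug)(v)$.\qed

\section{Existence of infinite clusters}\label{sec:iso}
In this section we prove Theorem~\ref{thm:iso}. Fix $q>1/\alpha$ and let $q':=q/(q-1)$.

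\begin{lemma}\label{lem:path}
There is a random infinite simple path $\Gamma$ from $o$ such that $w(v):=\P(v\in\Gamma)$ satisfies $\sum_vw(v)^q<\infty$.
\end{lemma}

\begin{proof}
We first show that for every weight $\rho\ge0$ with $\|\rho\|_{q'}\le1$, there are paths from $o$ to arbitrarily distant vertices whose total weight is at most a constant $C=C(c,\alpha,q)$.

Run Dijkstra's algorithm. Start with $A_1:=\{o\}$ and $t(o):=\rho(o)$. When a vertex $v$ first enters $\partial A_n$, set $s(v):=t_n$ and $t(v):=s(v)+\rho(v)$, where $t_n$ is the value of $t$ at the vertex added last to $A_n$. Obtain $A_{n+1}$ by adding a vertex of $\partial A_n$ which minimizes $t$. The sequence $(t_n)$ is non-decreasing, and $t(v)$ is the weight of a path from $o$ to $v$.

If $v\in\partial A_j$ then the interval $[s(v),t(v))$ contains $[t_j,t_{j+1})$. Hence each point of $[t_n,t_{2n})$ is covered by at least $cn^\alpha$ of the intervals belonging to $A_{2n}\cup\partial A_{2n}$. The intervals of the vertices in $\partial A_{2n}$ all extend to $t_{2n}$, so their traces on $[t_n,t_{2n})$ are nested. Since $cn^\alpha\le n$, the covering property persists if we keep only the $n$ longest of these traces. At most $3n$ intervals remain, and H\"older's inequality gives
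\[
cn^\alpha(t_{2n}-t_n)\le(3n)^{1/q}.
\]
Summing over powers of two proves that $\sup_nt_n\le C$.

Now fix $r$. Among the random simple paths which start at $o$ and stop on first reaching distance $r$, choose one whose visiting probabilities $w$ minimize $\|w\|_q$. Perturbing its law in the direction of a single such path $\gamma$ shows that $\sum_{v\in\gamma}w(v)^{q-1}\ge\|w\|_q^q$. Applying the first part of the proof to $\rho:=(w/\|w\|_q)^{q-1}$ yields $\|w\|_q\le C$. Let $\Gamma$ be a subsequential limit in law as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Fix a face $f_0$. For a face $f$, let $h(f)$ be the expected signed number of crossings of $\Gamma$ by a dual path from $f_0$ to $f$. For a closed dual walk, the signed number of crossings is its winding number around $o$. Thus $h$ is well defined with values in $\R/\Z$.

Let $v\ne o$. As we go around $v$, the real lift of $h$ returns to its initial value, and it ranges over an interval of length at most $w(v)$, since $\Gamma$ enters and leaves $v$ at most once. Let $I_v$ be the image of this closed interval in $\R/\Z$. Adjacent vertices share a face, so their arcs intersect. Set
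\[
A:=\{v\ne o\colon0\in I_v\},\qquad B:=\{v\ne o\colon\tfrac12\in I_v\}.
\]
The weight $2w$ is then admissible for $A$ and $B$ in $G-o$.

Every cycle surrounding $o$ meets both $A$ and $B$. To see this, follow the faces along its outer side and interpolate $h$ linearly. This gives a loop of degree $\pm1$ in $\R/\Z$ which is contained in the arcs of the vertices of the cycle.

Let each vertex be closed with probability $p(3,q)$, and let $F\ni o$ be finite and connected. Apply Theorem~\ref{thm:main} to the closed vertices of $G-F$. The probability that a closed cycle disjoint from $F$ surrounds $o$ is at most
\[
(q+1)^{q-1}2^q\sum_{v\notin F}w(v)^q,
\]
which is less than one for large $F$. If all open clusters are finite, then the union of $F$ with the clusters meeting $F\cup\partial F$ is a finite connected set with closed boundary. Since $G$ is a plane triangulation, this boundary contains a cycle surrounding $F$. Hence an infinite cluster exists with positive probability, and $p_c(G)\le1-p(3,q)$. Let $q$ decrease to $1/\alpha$.
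\end{proof}

\section{Percolation on packings}\label{sec:packings}
In this section we prove Theorem~\ref{thm:packings}.

\subsection{Convex sets}
Place the origin in $s_0$. For $R>\diam(s_0)$, let $\rho_R(s)$ be the oscillation on $s$ of the function
\[
z\mapsto\min\{1,\max\{0,\|z\|_\infty/R-1\}\}.
\]
Every path from $s_0$ to a set containing a point of norm at least $2R$ has $\rho_R$-weight at least one.

Suppose that $\rho_R(s)>0$ and put $\ell:=\min\{\diam(s),R\}$. Then $\rho_R(s)\le\ell/R$, and $s$ has a point in $[-2R,2R]^m$. Shrinking $s$ towards this point until its diameter is $\ell$ produces, by convexity, a subset of $s\cap[-3R,3R]^m$ of volume at least $\eps\ell^m$. Consequently,
\[
\sum_s\rho_R(s)^m\le6^m/\eps.
\]
The same volume bound shows that only finitely many sets in the support of $\rho_R$ have diameter at least $R$. The union of the sets in this support is therefore bounded.

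We may thus choose $R_1<\dots<R_n$ so that the weights $\rho_{R_i}$ have disjoint supports. Their average $\rho$ is admissible for the event $E(s_0,2R_n)$ and satisfies $\sum_s\rho(s)^m\le n^{1-m}6^m/\eps$. The first part follows from Theorem~\ref{thm:main} on letting $n\to\infty$.

\subsection{Bounded diameters}
Rescale so that $L=1$, and set
\[
R:=\big(e\,25^m(q+1)^{q-1}/\eps\big)^{1/(q-m)}\ge1.
\]
For a closed axis-parallel cube $Q$ of side $R$, consider the event that an open path joins a set meeting $Q$ to a set containing a point at distance at least $r$ from $Q$. Let $u(r)$ be the supremum of its probability over all such $Q$.

For $r=R$, an admissible weight is $\diam(s)/R$ on the sets within distance $R$ of $Q$, and zero on the others. These sets lie in a cube of side $5R$ and satisfy $\diam(s)^q\le\vol(s)/\eps$. Theorem~\ref{thm:main} gives
\[
u(R)\le(q+1)^{q-1}R^{-q}(5R)^m/\eps=5^{-m}/e.
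\]

Let $r>2R$ and consider a simple path realizing the event. Its first set which has a point at distance at least $R$ from $Q$ is contained in the $2R$-neighborhood of $Q$. This neighborhood is a union of $5^m$ cubes of side $R$. The rest of the path starts at a set meeting one of them and reaches distance $r-2R$ from that cube. By the BK inequality,
\[
u(r)\le5^mu(R)\,u(r-2R)\le u(r-2R)/e.
\]
Hence $u(r)\le e^{1-r/(2R)}$ for all $r>0$.

Finally, choose $Q\supseteq s_0$. On $E(s_0,r)$ the set $s_0$ is open and is joined to distance at least $r-R$ from $Q$. Since $p\le1/21<e^{-3}$,
\[
\P_p(E(s_0,r))\le\min\{e^{-3},e^{3/2-r/(2R)}\}\le e^{-r/(4R)}.
\]
This proves the second part.\qed

\section{Planar graphs with small critical probability}
In this section we prove Theorems~\ref{thm:sharp} and~\ref{thm:counter}. The building blocks are plane graphs with two \emph{terminals} on the outer face. To \emph{replace} an edge by such a graph means to identify the terminals with the ends of the edge. We say that the graph is \emph{crossed} if its terminals are joined by a path with open interior. An integer $b\ge2$ is fixed in each construction.

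\subsection{Proof of Theorem~\ref{thm:sharp}}
The lower bound is Corollary~\ref{cor:growth} with $D=3$.

For the upper bound, define the diamond graphs $H_n$ as follows. The graph $H_0$ is a single edge, and $H_n$ consists of $b$ parallel branches, each made of two copies of $H_{n-1}$ in series. It has $(2b)^n$ edges and its terminals are at distance $2^n$. Take $b:=\lfloor2^{d-1}\rfloor$ and $p:=4/b$, so that $p\le10\cdot2^{-d}$. By induction, $H_n$ is crossed with probability at least $1/2$. Indeed, each branch is crossed with probability at least $p/4$, and $1-(1-p/4)^b\ge1-1/e$.

Let $G$ be the infinite rooted $b$-ary tree with each edge between depths $i$ and $i+1$ replaced by $H_{i^2}$. This graph is planar and locally finite. When the root is open, the tree vertices in its cluster dominate a branching process with mean offspring $bp/2=2$. Hence $p_c(G)\le p$. If $2^{(i-1)^2}<r\le2^{i^2}$, the ball of radius $r$ around the root has at most $2b^{i+2}(2b)^{i^2}$ vertices. Therefore $\gr(G)\le\log_2(2b)\le d$.\qed

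\subsection{Bounded degrees}
We turn to Theorem~\ref{thm:counter}. The plan is to expand each vertex of $H_n$ into trees, and then to stretch these trees with smaller copies of the construction itself so that they grow polynomially. Fix $p\in(0,1)$ and put
\[
b:=\lceil16/p^3\rceil,\qquad a:=4b.
\]

Give the terminals of $H_n$ \emph{rank} $n$, and give rank $\ell$ to the middle vertices of the branches of every copy of $H_{\ell+1}$ in the recursion. A non-terminal vertex of rank $\ell$ has $b^\ell$ edges on each of its two sides, and a terminal has $b^n$ edges on its only side. For each side of each vertex of rank $\ell$, attach to the vertex a complete $b$-ary tree of depth $\ell$, and move the ends of the $b^\ell$ edges to the leaves of the tree, in planar order. Call the resulting plane graph $J_n$. Give \emph{label} $i$ to the tree edges between depths $i$ and $i+1$, and label $0$ to the original edges. Also let $J_\infty$ be the infinite rooted $b$-ary tree, with label $i$ on the edges between depths $i$ and $i+1$.

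Ignoring labels, $J_n$ consists for $1\le n<\infty$ of $b$ parallel branches. Each branch is the series composition of an edge, two copies of $J_{n-1}$ and another edge. In particular, $J_n$ has at most $a^n$ edges and its terminals are at distance at least $2^n$.

Let $F_0$ be a single edge. For $1\le n\le\infty$, obtain $F_n$ from $J_n$ by replacing each edge of label $i$ with $F_{\lfloor i/2\rfloor}$. The labels in $J_n$ are smaller than $n$, so this recursion is well founded. We record three properties.

First, by induction, for finite $n$ the graph $F_n$ has at most $a^{2n}$ edges, and its terminals are at distance at least $2^n$.

Second, the edges of $J_n$ at a terminal have label $0$, so the terminals of $F_n$ have degree at most $b$. The degrees in $J_n$ are at most $2b$. It follows by induction that all degrees in $F_n$ are at most $2b^2$, including for $n=\infty$.

Third, $F_n$ is crossed with probability at least $1/2$ for every finite $n$. To see this, suppose that the edges of $J_n$ are usable independently, each with probability at least $1/2$. A branch has four pieces and three junction vertices. By induction it is crossed through usable edges with probability at least $p^3/16\ge1/b$, so $J_n$ is crossed with probability at least $1-1/e$. The claim for $F_n$ follows by a second induction, in which an edge is usable if its replacement is crossed. Since $bp/2>1$, comparison with a branching process gives
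\begin{equation}\label{eq:pcF}
p_c(F_\infty)\le p.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $m\ge1$. Every connected subgraph of $F_\infty$ of diameter at most $2^{m-1}$, in its own metric, has at most $3b\,a^{8m}$ vertices. Consequently, every ball of radius $r\ge1$ in $F_\infty$ has at most $3b\,(8r)^{8\log_2a}$ vertices.
\end{lemma}

\begin{proof}
Call an edge of $J_n$ \emph{long} if its label is at least $2m$. The terminals of the graph replacing it are then at distance at least $2^m$.

After the long edges are deleted, each component of $J_n$ has at most $a^{2m+1}$ edges. This is clear if $n\le2m+1$ or $n=\infty$. In the other cases, the deletion cuts the trees at the vertices of rank greater than $2m$ at depth $2m$, which separates these vertices from the leaves of their trees. Each component of $H_n$ with these vertices removed lies in a copy of $H_{2m+1}$. So a component of what remains of $J_n$ is a single vertex, or consists of at most two $b$-ary trees of depth $2m$, or lies in an unlabeled copy of $J_{2m+1}$. The bound holds in each case.

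Call the subgraphs of $F_n$ arising from these components \emph{cells}. An edge which is not long is replaced by a graph with at most $a^{2m-2}$ edges, so a cell has at most $K:=a^{4m}$ vertices. Distinct cells are at distance at least $2^m$ in $F_n$.

For finite $n$, the ball of radius $2^{m-1}$ in $F_n$ around a terminal lies in one cell. If $n\le2m$ there is only one cell. If $n>2m$, a path leaving the cell of the terminal must first traverse the replacement of an edge of label $2m-1$, and this takes at least $2^{m-1}$ steps.

Now let $X$ be a subgraph as in the statement. Among the nested copies of the graphs $F_n$, $n\le\infty$, that appear in the construction of $F_\infty$, choose a minimal one containing $X$. By minimality, $X$ is not contained in the replacement of one of its long edges, so $X$ meets one of its cells. By the diameter bound it meets only one. Every other vertex of $X$ lies in the replacement of a long edge, within distance $2^{m-1}$ in that replacement from a terminal belonging to the cell. There are at most $2bK$ choices of the long edge and the terminal, and each accounts for at most $K$ vertices by the previous paragraph. Hence $X$ has at most $K+2bK^2\le3bK^2$ vertices.

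For the last assertion, take the least $m$ with $2^{m-1}\ge2r$, so that $2^m\le8r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Draw the tree $J_\infty$ in the plane so that every compact set meets finitely many edges, and draw each replacement in a thin neighborhood of its edge. Every unbounded face of $F_\infty$ is then bounded by a simple bi-infinite path. Every bounded face lies between two consecutive branches of a parallel composition. The branches of each parallel composition are identical, so by induction all simple paths between its terminals have the same length. A bounded face is therefore bounded by a simple cycle of length $2\ell$ for some $\ell\ge4$.

Glue into each such face a $\lfloor\ell/2\rfloor\times\lceil\ell/2\rceil$ rectangle of the square grid, and glue into each unbounded face a half-plane of the square grid. Add a vertex in every unit square and join it to the four corners. We call these pieces \emph{fillings}. Every new edge has a new endpoint, so no multiple edges arise. The result is a plane triangulation $G$ which contains $F_\infty$, and $p_c(G)\le p$ by~\eqref{eq:pcF}.

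The distance between two boundary vertices of a filling, measured along the boundary, is at most three times their distance in the filling. Hence distances in $F_\infty$ are at most three times the corresponding distances in $G$.

Consider a ball of radius $r$ in $G$. If it misses $F_\infty$, it lies in one filling and has $O(r^2)$ vertices. Otherwise its intersection with $F_\infty$ is contained in a ball of radius $6r$ of $F_\infty$. Each of its other vertices is within distance $2r$ of this intersection inside a filling, and each vertex of $F_\infty$ lies in at most $2b^2$ fillings. Lemma~\ref{lem:growth} thus gives
\[
|B(x,r)|\le Cr^{2+8\log_2a},
\]
with $C$ depending only on $b$. Since $a\le128/p^3$, the exponent is at most $58+24\log_2(1/p)$.\qed

\section{Discussion and open questions}\label{sec:discussion}

\subsection{The value $1/2$}
Peled~\cite{P20} conjectured that no circle packing has an open path to infinity at $p=1/2$, and that exponential decay is uniform for each $p<1/2$. These conjectures are not settled here. Lemma~\ref{lem:energy} loses a constant factor at each elimination and pays for it with the factor $p$, so the argument is confined to small $p$. By the proof in Section~\ref{sec:packings}, the first conjecture would follow from a positive answer to the next question.

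\begin{ques}
Is there a function $\phi$ with $\phi(t)\to0$ as $t\to0$ such that $\P_{1/2}(A\leftrightarrow B)\le\phi(\Mod_2(A,B))$ in every planar graph?
\end{ques}

\subsection{Dependence on the excluded graph}
For recurrent graphs and Benjamini--Schramm limits with no $K_h$ minor, our bound is $p_c\ge c/(h^2\log h)$. We do not know its correct order in $h$, nor the optimal power of $D$ in $p_0(D)$. The results of~\cite{P20} on general packings in dimension three and higher are not contained in ours, since the graphs of those packings may contain subdivisions of every complete graph.

\subsection{Growth conditions}
We made no attempt to optimize the exponent in Theorem~\ref{thm:counter}.

\begin{ques}
Is there, for every $d>2$, a plane triangulation with $\sup_x|B(x,r)|\le Cr^d$ and $p_c<1/2$? Can one also require $\inf_x|B(x,r)|\ge cr^d$?
\end{ques}

Planar graphs with such two-sided growth can be transient, by a construction of Ebrahimnejad and Lee~\cite{EL21}.

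\subsection{The number of infinite clusters}
On a locally finite planar graph, percolation with $p\le1/2$ has either no infinite cluster or infinitely many~\cite{GHZ25}. Theorem~\ref{thm:decay} suggests that the same holds for $p\le p_0(D)$ on every locally finite graph with $\nabla\le D$.

\begin{thebibliography}{99}

\bibitem{B18} I. Benjamini, \emph{Percolation and coarse conformal uniformization}, in Unimodularity in randomly generated graphs, Contemp. Math. 719, Amer. Math. Soc., 2018; arXiv:1510.05196.

\bibitem{BS96} I. Benjamini and O. Schramm, \emph{Percolation beyond $\Z^d$, many questions and a few answers}, Electron. Comm. Probab. 1 (1996), 71--82.

\bibitem{BS01} I. Benjamini and O. Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. 6 (2001), no. 23.

\bibitem{BK85} J. van den Berg and H. Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. 22 (1985), 556--569.

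\bibitem{BLR10} P. Biswal, J. R. Lee and S. Rao, \emph{Eigenvalue bounds, spectral partitioning, and metrical deformations via flows}, J. ACM 57 (2010), no. 3.

\bibitem{BT98} B. Bollob\'as and A. Thomason, \emph{Proof of a conjecture of Mader, Erd\H os and Hajnal on topological complete subgraphs}, European J. Combin. 19 (1998), 883--887.

\bibitem{EL21} F. Ebrahimnejad and J. R. Lee, \emph{On planar graphs of uniform polynomial growth}, Probab. Theory Related Fields 180 (2021), 955--984.

\bibitem{GP18} A. Georgakopoulos and C. Panagiotis, \emph{Analyticity results in Bernoulli percolation}, arXiv:1811.07404.

\bibitem{GHZ25} A. Glazman, M. Harel and N. Zelesko, \emph{Planar percolation and the loop $O(n)$ model}, arXiv:2508.20917.

\bibitem{HK10} B. M. Hambly and T. Kumagai, \emph{Diffusion on the scaling limit of the critical percolation cluster in the diamond hierarchical lattice}, Comm. Math. Phys. 295 (2010), 29--69.

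\bibitem{HS95} Z.-X. He and O. Schramm, \emph{Hyperbolic and parabolic packings}, Discrete Comput. Geom. 14 (1995), 123--149.

\bibitem{KY03} H. A. Kierstead and D. Yang, \emph{Orderings on graphs and game coloring number}, Order 20 (2003), 255--264.

\bibitem{KS96} J. Koml\'os and E. Szemer\'edi, \emph{Topological cliques in graphs II}, Combin. Probab. Comput. 5 (1996), 79--90.

\bibitem{K84} A. V. Kostochka, \emph{Lower bound of the Hadwiger number of graphs by their average degree}, Combinatorica 4 (1984), 307--316.

\bibitem{K07} G. Kozma, \emph{Percolation, perimetry, planarity}, Rev. Mat. Iberoam. 23 (2007), 671--676.

\bibitem{P20} R. Peled, \emph{On the site percolation threshold of circle packings and planar graphs}, arXiv:2001.10855.

\bibitem{T84} A. Thomason, \emph{An extremal function for contractions of graphs}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 261--265.

\end{thebibliography}

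\end{document}
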